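\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\inte}{int}
\let\bar\overline

\title{Sharp conditions for nestedness in multi-to one-dimensional optimal transport with congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We minimize the sum of a congestion term and the cost of optimal transport from a fixed measure on $\R^m$ to a free measure on an interval. Nenna and Pass gave a sufficient condition for the minimizer to be nested. We replace it by conditions which are necessary and sufficient. For a given congestion function and given bounds on the cost, one has to test a one-parameter family of measures. A second condition, on the chords of a curve determined by the data, ensures nestedness for all congestion terms at once, and is necessary if the cost may be reweighted along the interval. These equivalences concern the non-strict form of nestedness, which agrees with the strict form for bilinear costs. As an application we settle the quarter disk to arc problem of Nenna and Pass: the minimizer is nested exactly when the arc has length at most $\pi/2$. Nestedness was known for lengths up to about $0.658$.
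\end{abstract}

\tableofcontents

\section{Introduction}
Let $\mu$ be a probability measure on a bounded domain $X\subseteq\R^m$, and let $Y=(0,\bar y)$. We are concerned with the problem
\begin{equation}\label{pb}
\min\{\T_c(\mu,\nu)+\F(\nu)\;:\;\nu\in\PP(\bar Y)\},\qquad \T_c(\mu,\nu)=\min_{\gamma\in\Pi(\mu,\nu)}\int c\,d\gamma,
\end{equation}
where $\Pi(\mu,\nu)$ is the set of couplings of $\mu$ and $\nu$, and $\F$ penalizes congestion. The model case is $\F(\nu)=\int_Yf(\bar\nu)\,dy$, where $f$ is convex and $\bar\nu$ is the density of $\nu$. Blanchet and Carlier \cite{BC} showed that minimizers yield Cournot-Nash equilibria of a game in which agents of type $x$ choose strategies $y$.

Chiappori, McCann and Pass \cite{CMP} found that transport to a one dimensional target can be solved almost explicitly when certain super-level sets of $c_y(\cdot,y)$ increase with $y$. This property is called \emph{nestedness}; see \cite{MP} for higher dimensional targets. It involves $\nu$, which is the unknown in \eqref{pb}, and so one would like to decide from the data whether it holds.

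The basic result is due to Nenna and Pass \cite[Theorem 11]{NP}. Suppose that $f'$ is an increasing homeomorphism of $(0,\infty)$ onto $\R$, with inverse $g$. Let $L$ be the Lipschitz constant of $c$ in $y$, and define $C_0$ by $\int_Yg(C_0+Ly)\,dy=1$. They prove that the minimizer is nested if, for each $y_0$,
\begin{equation}\label{NPcond}
\sup_{y_1\in Y,\ y_0\le y\le y_1}\Big[\frac{D^{min}_\mu(y_0,y_1,k_0)}{y_1-y_0}-g(C_0-Ly)\Big]<0 .
\end{equation}
Here $D^{min}_\mu$ is their minimal mass difference, recalled in Section \ref{sec:ot}. The level $k_0$ depends on the minimizer, so in practice \eqref{NPcond} is checked for all $k_0$. The result is used numerically in \cite{NP2}, and Abdul Halim, Omarov and Pass \cite{AOP} have proved a semi-discrete analogue by the same method.

Condition \eqref{NPcond} is far from necessary. The main example in \cite{NP} transports the uniform measure on a quarter disk to an arc of length $\bar y$, with $f$ the entropy. There \eqref{NPcond} gives nestedness up to $\bar y\approx0.61$, and a partly numerical refinement reaches $\bar y\approx0.658$. Remark 13 of \cite{NP} asks what happens in the remaining range up to $\pi/2$.

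\paragraph{Main results.}
Our equivalences are stated for \emph{weak nestedness}, in which the inclusions between super-level sets need not be strict. It gives the same description of the optimal map, and it coincides with nestedness when $c_y$ is affine in $x$. For other costs, strict inclusions are provided by the last assertion of Theorem \ref{thm:band} and by Proposition \ref{prop:strict}.
\begin{itemize}
\item Theorem \ref{thm:band} treats a given $f$. It shows that the minimizer is weakly nested for every cost with prescribed level sets and prescribed bounds if and only if each member of a one-parameter family of measures is. For the data entering \eqref{NPcond}, the family consists of the densities $g(C_z+L|y-z|)$, $z\in\bar Y$. This is the optimal form of the theorem of Nenna and Pass (Corollary \ref{cor:tent}). Potential and interaction terms can be included (Corollary \ref{cor:inter}).
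\item Theorem \ref{thm:chord} gives a condition on $(c,\mu,Y)$ alone which implies weak nestedness for \emph{every} congestion functional, however weak or strong. Powers, density constraints and total variation are allowed. The condition is necessary if $c_y$ may be multiplied by a positive function of $y$. It is necessary for $c$ itself when the curve appearing in it is convex or concave.
\item Theorem \ref{thm:sector} answers the question of \cite{NP}. For each $f$ as above, the minimizer for the quarter disk is nested if and only if $\bar y\le\pi/2$. The same holds for any convex sector, with $\pi/2$ replaced by its angle.
\item Theorem \ref{thm:cube} determines which monotone bilinear costs on the cube $(0,1)^m$ have nested minimizers for all congestion terms. Its proof also removes the restriction $A>e^2$ from the example in \cite{AOP}.
\end{itemize}
As in \cite[Theorem 11]{NP}, the target is one dimensional throughout.

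\paragraph{Organization of the paper.}
In Section \ref{sec:ot} we express nestedness through an order relation on a rectangle, and as the equality case in a lower bound for $\T_c$. Section \ref{sec:given} deals with a given congestion function and Section \ref{sec:all} with arbitrary congestion. Section \ref{sec:ex} contains the two applications. The appendix shows that the weights in Theorem \ref{thm:chord} cannot be omitted in general.

\section{Multi-to one-dimensional optimal transport}\label{sec:ot}
We assume that $X$ is bounded, open and connected, and that $\mu\in\PP(X)$ is absolutely continuous and charges every nonempty open subset of $X$. All costs are assumed \emph{admissible}. This means that $c$ and $c_y$ are continuous on $\bar X\times\bar Y$, and that for each $y\in\bar Y$ the function $c_y(\cdot,y)$ has $\mu$-null level sets and no local extremum in $X$. The $C^2$ costs with $D_xc_y\ne0$ considered in \cite{NP} are admissible. We do not need the twist condition.

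\subsection{Nestedness as an order relation}
Set $X_\ge(y,k)=\{x\in X:c_y(x,y)\ge k\}$, and define $X_>(y,k)$ in the same way. The mass $\mu(X_\ge(y,k))$ is continuous in $(y,k)$. It decreases strictly from $1$ to $0$ as $k$ runs through the interval $c_y(\bar X,y)$. We denote the inverse function by $s\mapsto k(y,s)$. Then $k$ is continuous on $Q:=\bar Y\times[0,1]$ and strictly decreasing in $s$. The super-level set of mass $s$ is
\[
E(y,s):=X_\ge(y,k(y,s))=\{x\in X:r(x,y)\le s\},\qquad r(x,y):=\mu\big(X_\ge(y,c_y(x,y))\big).
\]
Since there are no local extrema, $E(y,0)=\emptyset$ and $E(y,1)=X$. For the same reason, the interior of $E(y,s)$ is $X_>(y,k(y,s))=\{r(\cdot,y)<s\}$, and it is dense in $E(y,s)$.

For $p,q\in Q$ we write $p\preceq q$ if $E(p)\subseteq E(q)$. If $E(p)\setminus E(q)$ is nonempty, it contains an open ball. Hence $p\preceq q$ is equivalent to $\mu(E(p)\setminus E(q))=0$. As $p\mapsto1_{E(p)}$ is continuous into $L^1(\mu)$, \emph{the relation $\preceq$ is closed and transitive}.

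The quantity $D^{min}_\mu(y_0,y_1,k_0)$ of \cite{NP} is the least mass which must be added to $X_\ge(y_0,k_0)$ to obtain a super-level set of $c_y(\cdot,y_1)$. Thus
\begin{equation}\label{Dmin}
(y_0,s_0)\preceq(y_1,s_1)\iff s_1-s_0\ge D^{min}_\mu(y_0,y_1,k(y_0,s_0)).
\end{equation}

\begin{definition}
Let $\nu\in\PP(\bar Y)$ have no atoms, and let $M(y)=\nu([0,y])$. We call $\nu$, or $M$, \emph{nested} if
\[
E(y_0,M(y_0))\subseteq\inte E(y_1,M(y_1))\quad\text{whenever }M(y_0)<M(y_1).
\]
We call it \emph{weakly nested} if $(y_0,M(y_0))\preceq(y_1,M(y_1))$ whenever $y_0<y_1$.
\end{definition}

The first notion is nestedness of $(c,\mu,\nu)$ in the sense of \cite{CMP,NP}. By \eqref{Dmin}, the second is the necessary condition in \cite[Theorem 3]{NP}. It is preserved under uniform limits of $M$.

Nested measures are weakly nested. Indeed, only pairs with $M(y_0)=M(y_1)=s\in(0,1)$ need an argument. Let $b$ be the last point where $M=s$. By closedness, $E(y_0,s)$ and $E(y_1,s)$ lie in $E(b,s)$. The three sets have the same mass, so they coincide.

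If $c_y$ is affine in $x$, the converse holds too. Suppose that $E(p)\subseteq E(q)$ and $x\in E(p)\setminus\inte E(q)$. Then $x$ lies on the boundary of both half-spaces, and near $x$ one contains the other. They are therefore equal, and $E(p)$ and $E(q)$ have the same mass.

Two costs are called \emph{equivalent} if they define the same sets $E(y,s)$. For instance, $\varepsilon c+V(y)$ is equivalent to $c$ when $\varepsilon>0$ and $V\in C^1(\bar Y)$. Equivalent costs have the same nested and weakly nested measures. They also have the same minimal mass difference, as a function of $(y_0,y_1,s_0)$.

\subsection{A lower bound for the transport cost}
For $\nu\in\PP(\bar Y)$ with distribution function $M$, define
\[
\RR(\nu)=\int_Xc(x,\bar y)\,d\mu-\int_YK(y,M(y))\,dy,
\]
where
\[
K(y,s)=\int_0^sk(y,t)\,dt=\int_{E(y,s)}c_y(x,y)\,d\mu .
\]
This functional treats each increment of $y$ separately, as in the demand profile approach to nonlinear pricing \cite{W}. For nested measures, the optimality of the map $T$ below is \cite[Theorem 4]{CMP}.

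\begin{proposition}\label{prop:relax}
We have $\T_c(\mu,\nu)\ge\RR(\nu)$. If $\nu$ has no atoms, equality holds if and only if $\nu$ is weakly nested. In that case $T(x)=\min\{y:x\in E(y,M(y))\}$ is an optimal map.
\end{proposition}
\begin{proof}
Let $\gamma\in\Pi(\mu,\nu)$, and let $h_y\mu$ be the first marginal of its restriction to $X\times[0,y]$. Then $0\le h_y\le1$, $\int h_y\,d\mu=M(y)$, and $h_y$ is nondecreasing in $y$. Writing $c(x,y')=c(x,\bar y)-\int_{y'}^{\bar y}c_y(x,y)\,dy$ and using Fubini's theorem, we get
\[
\int c\,d\gamma-\RR(\nu)=\int_Y\int_X\big(c_y(x,y)-k(y,M(y))\big)\big(1_{E(y,M(y))}-h_y\big)\,d\mu\,dy .
\]
The integrand is nonnegative. The integral vanishes exactly when $h_y=1_{E(y,M(y))}$ for almost every $y$. If this holds for some $\gamma$ and $M$ is continuous, monotonicity of $h_y$ and closedness of $\preceq$ give weak nestedness. Conversely, if $\nu$ is weakly nested then $\{T\le y\}=E(y,M(y))$. Hence $T_\#\mu=\nu$, and the integral vanishes for $\gamma=(\mathrm{id},T)_\#\mu$.
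\end{proof}

\section{Minimizing a given congestion term}\label{sec:given}
We call a continuous $f:[0,\infty)\to\R$ \emph{regular} if $f'$ is an increasing homeomorphism of $(0,\infty)$ onto $\R$. These are the congestion functions of \cite{NP}. In this section $f$ is regular, $g=(f')^{-1}$, and $\F(\nu)=\int_Yf(\bar\nu)\,dy$, with $\F=+\infty$ on measures which are not absolutely continuous. By strict convexity, \eqref{pb} has a unique minimizer.

\subsection{A boundary value problem}
Let $\mathcal K$ be the set of bounded functions $\kappa(y,s)$ on $Q$ which are measurable in $y$, and continuous and nonincreasing in $s$. For $\kappa\in\mathcal K$ we consider
\begin{equation}\label{bvp}
\big(f'(M')\big)'=-\kappa(y,M),\qquad M(0)=0,\quad M(\bar y)=1 .
\end{equation}
The equation means that $M'(y)=g\big(C-\int_0^y\kappa(t,M(t))\,dt\big)$ for some constant $C$. In particular $M$ is $C^1$ and $M'>0$. For $\kappa=k$, this is a form of the equation derived for nested minimizers in \cite{NP,NP2}; see \cite{BC2} for $m=1$. Here we solve it whether or not nestedness holds.

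\begin{lemma}\label{lem:bvp}
Problem \eqref{bvp} has a unique solution $M[\kappa]$. Moreover:
\begin{enumerate}[(a)]
\item If $\kappa_1\le\kappa_2$ on $(a,b)\times[0,1]$, and $M[\kappa_1]\le M[\kappa_2]$ at $a$ and at $b$, then $M[\kappa_1]\le M[\kappa_2]$ on $[a,b]$.
\item If the $\kappa_j$ are uniformly bounded and $\int_Y\sup_s|\kappa_j-\kappa|\,dy\to0$, then $M[\kappa_j]\to M[\kappa]$ uniformly.
\end{enumerate}
\end{lemma}
\begin{proof}
To $N\in C(\bar Y;[0,1])$ associate the distribution function of the density $g(C-\int_0^y\kappa(t,N(t))\,dt)$, where $C$ is the unique constant giving total mass $1$. This density equals $1/\bar y$ somewhere, so $|C-f'(1/\bar y)|\le\bar y\|\kappa\|_\infty$. The map is continuous and its image is equi-Lipschitz. Schauder's theorem gives a solution.

Let $M_1,M_2$ be any solutions for $\kappa_1,\kappa_2$ as in (a), and suppose that $I$ is a component of $\{M_1>M_2\}$ in $(a,b)$. On $I$ we have
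\[
\big(f'(M_1')-f'(M_2')\big)'=\kappa_2(y,M_2)-\kappa_1(y,M_1)\ge0 .
\]
But $M_1-M_2$ vanishes at both ends of $I$, so $M_1'-M_2'$ is positive at some point of $I$ and negative at a later one. This contradiction proves (a) and uniqueness.

In (b), the solutions are equi-Lipschitz and their constants $C$ are bounded. By dominated convergence, every limit point solves \eqref{bvp} for $\kappa$.
\end{proof}

\begin{proposition}\label{prop:exact}
The minimizer of \eqref{pb} is weakly nested if and only if $M[k]$ is. In that case $M[k]$ is its distribution function. In particular, the minimizer is nested if and only if $M[k]$ is nested.
\end{proposition}
\begin{proof}
Let $M=M[k]$ and $v(y)=\int_0^yk(t,M(t))\,dt$, so that $f'(M')=C-v$. Let $N$ be any absolutely continuous distribution function. Concavity of $K(y,\cdot)$ and convexity of $f$ give
\begin{align*}
\RR(N'dy)-\RR(M'dy)&\ge-\int_Yv'(N-M)\,dy=\int_Yv\,(N'-M')\,dy,\\
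\F(N'dy)-\F(M'dy)&\ge\int_Y(C-v)(N'-M')\,dy .
\end{align*}
The right hand sides add to zero, so $M'dy$ minimizes $\RR+\F$. If it is weakly nested, it solves \eqref{pb} by Proposition \ref{prop:relax}.

Now let $\nu$ be the minimizer of \eqref{pb}, and let $M$ denote its distribution function. We use the optimality condition of \cite{BC}: $\bar\nu=g(C-v)$ for a Lipschitz Kantorovich potential $v$. Under our assumptions it can be seen as follows. By duality, $\T_c(\mu,\nu)$ is the maximum of $\int v^c\,d\mu+\int v\,d\nu$, where $v^c(x)=\min_y[c(x,y)-v(y)]$, over the compact convex set of $\|c_y\|_\infty$-Lipschitz functions with $v(0)=0$. This expression is continuous and concave in $v$, and $\F$ is convex. By the minimax theorem \cite{Fan}, some Kantorovich potential $v$ for $\nu$ is such that $\nu$ minimizes $\int v\,d\nu+\F(\nu)$. This gives the formula.

Suppose that $\nu$ is weakly nested, and let $T$ be the map in Proposition \ref{prop:relax}. For $\mu$-almost every $x$, the point $y=T(x)$ lies in $Y$, minimizes $c(x,\cdot)-v$, and is a point of differentiability of $v$. Thus $v'(y)=c_y(x,y)$. By the definition of $T$ and continuity, $c_y(x,y)=k(y,M(y))$. Since $\bar\nu>0$, we get $v'=k(\cdot,M)$ almost everywhere in $Y$. That is, $M=M[k]$.
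\end{proof}

\subsection{A necessary and sufficient condition for nestedness}
Suppose now that we know the level sets of the cost, but only have bounds on its size. Let $k^-,k^+\in\mathcal K$ be continuous, with $k^-\le k\le k^+$. For $z\in\bar Y$ set
\begin{equation}\label{Nz}
N_z=M[\kappa_z],\qquad \kappa_z(y,s)=\begin{cases}k^+(y,s),&y<z,\\k^-(y,s),&y\ge z.\end{cases}
\end{equation}

\begin{theorem}\label{thm:band}
The following are equivalent.
\begin{enumerate}[(i)]
\item $N_z$ is weakly nested for every $z\in\bar Y$.
\item The minimizer of \eqref{pb} is weakly nested for every cost $\tilde c$ equivalent to $c$ whose function $\tilde k$ satisfies $k^-\le\tilde k\le k^+$.
\end{enumerate}
If every $N_z$ is nested, then all the minimizers in (ii) are nested.
\end{theorem}
\begin{proof}
Assume (i). Let $M=M[\tilde k]$ and fix $y_0\in\bar Y$. We claim that there is a $z$ with
\begin{equation}\label{touch}
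N_z(y_0)=M(y_0)\qquad\text{and}\qquad N_z\le M\ \text{ on }[y_0,\bar y].
\end{equation}
By Lemma \ref{lem:bvp}, $N_0\le M\le N_{\bar y}$ and $z\mapsto N_z$ is continuous. Let $z$ be the smallest parameter with $N_z(y_0)\ge M(y_0)$. Then $N_z(y_0)=M(y_0)$, and if $z=0$ the claim follows.

If $z>0$, take $z'<z$, so that $N_{z'}(y_0)<M(y_0)$. Put $b=\max(y_0,z')$. We have $N_{z'}<M$ on $[y_0,b]$. Otherwise $M(y)\le N_{z'}(y)$ at some $y\in(y_0,z']$. Since $\tilde k\le\kappa_{z'}$ on $(0,y)$, Lemma \ref{lem:bvp}(a) would then give $M(y_0)\le N_{z'}(y_0)$. On $(b,\bar y)$ we have $\kappa_{z'}\le\tilde k$, so the same lemma gives $N_{z'}\le M$ there. Letting $z'\uparrow z$ proves \eqref{touch}.

For $y_1>y_0$ it follows that
\[
E(y_0,M(y_0))=E(y_0,N_z(y_0))\subseteq E(y_1,N_z(y_1))\subseteq E(y_1,M(y_1)).
\]
If $N_z$ is nested, the last two sets can be replaced by their interiors. Proposition \ref{prop:exact} now yields (ii) and the last assertion.

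Assume (ii) and fix $z$. Choose smooth $\chi_j:\bar Y\to[0,1]$ converging to $1_{[0,z)}$ in $L^1$, and set
\[
k_j=\tfrac1jk+\big(1-\tfrac1j\big)\big(\chi_jk^++(1-\chi_j)k^-\big),\qquad c_j(x,y)=\int_0^yk_j(t,r(x,t))\,dt .
\]
The function $k_j$ is continuous, strictly decreasing in $s$, and lies between $k^-$ and $k^+$. For each $y$, $(c_j)_y$ is a continuous, strictly increasing function of $c_y$. Hence $c_j$ is admissible and equivalent to $c$, and its associated function is $k_j$. By (ii) and Proposition \ref{prop:exact}, $M[k_j]$ is weakly nested. By Lemma \ref{lem:bvp}(b), $M[k_j]\to N_z$ uniformly.
\end{proof}

Taking $k^\pm=\pm L$ gives an explicit criterion.

\begin{corollary}\label{cor:tent}
Let $|c_y|\le L$. For $z\in\bar Y$, let $\nu_z$ be the probability measure with density
\[
\bar\nu_z(y)=g(C_z+L|y-z|),
\]
where $C_z$ is the normalizing constant. If every $\nu_z$ is nested, or weakly nested, then so is the minimizer of \eqref{pb}. If some $\nu_z$ is not weakly nested, there are $\varepsilon>0$ and a smooth $V$ such that the cost $\varepsilon c+V(y)$ is $L$-Lipschitz in $y$ and its minimizer is not weakly nested.
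\end{corollary}
\begin{proof}
Here $N_z$ is the distribution function of $\nu_z$. The costs $c_j$ in the last proof have the form $c/j+V_j(y)$, up to a function of $x$, which does not affect the minimizer.
\end{proof}

\begin{remark}
Since $|y-z|\le y+z$, we have $C_z+Lz\ge C_0$. Therefore $\bar\nu_z(y)\ge g(C_z+Lz-Ly)\ge g(C_0-Ly)$. If \eqref{NPcond} holds for all $k_0$, every $\nu_z$ is then nested by \cite[Corollary 4]{NP}. So Corollary \ref{cor:tent} contains the a priori criterion of \cite{NP}. Its second part shows that no condition using only $f$, the bound $L$ and the minimal mass difference can give weak nestedness in more cases. The costs which show this are $C^2$, twisted and non-degenerate whenever $c$ is.
\end{remark}

Congestion and interaction terms are studied separately in \cite{NP}. Theorem \ref{thm:band} also handles their sum.

\begin{corollary}\label{cor:inter}
Let $w^-\le w^+$ be continuous on $\bar Y$, and define $N_z$ by \eqref{Nz} with $k^\pm=k+w^\pm$. Then all the $N_z$ are weakly nested if and only if all minimizers of
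\[
\T_c(\mu,\nu)+\int_Yf(\bar\nu)\,dy+\int V\,d\nu+\frac12\iint W\,d\nu\,d\nu
\]
are weakly nested, for all $V\in C^1(\bar Y)$ and symmetric $W\in C^1(\bar Y\times\bar Y)$ such that $w^-(y)\le V'(y)+W_y(y,t)\le w^+(y)$ for all $y,t$.
\end{corollary}
\begin{proof}
We apply Theorem \ref{thm:band} to the cost $c+\int_0^yw^-$. Let $\nu$ be a minimizer, and set $\varphi=V+\int W(\cdot,t)\,d\nu(t)$. Compare $\nu$ with $\nu+\tau(\nu'-\nu)$, use the convexity of $\T_c(\mu,\cdot)+\F$, and let $\tau\downarrow0$. This shows that $\nu$ solves \eqref{pb} for the cost $c+\varphi$, which is one of the costs in (ii). For the converse, the costs $c_j$ in the proof of the theorem have the form $c+V_j$ with $w^-\le V_j'\le w^+$, up to a function of $x$.
\end{proof}

\section{Minimizing an arbitrary congestion term}\label{sec:all}
We now look for a condition which does not involve $f$. To \emph{iron} a measure on an interval is to spread its mass on that interval uniformly. This replaces its distribution function there by a secant. The operation is familiar from mechanism design \cite{MR,My}.

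\begin{definition}
A \emph{congestion functional} is a weakly lower semicontinuous map $\F:\PP(\bar Y)\to(-\infty,+\infty]$, not identically $+\infty$, which is infinite on measures with atoms and does not increase under ironing.
\end{definition}

By Jensen's inequality, $\int_Yf(\bar\nu)\,dy$ is a congestion functional for every convex, lower semicontinuous, superlinear $f:[0,\infty)\to(-\infty,+\infty]$ with $f(1/\bar y)<\infty$. This includes powers and density constraints. The total variation of $\bar\nu$ is another example.

Set
\[
H(y)=\mu(X_\ge(y,0)).
\]
This is the proportion of agents who, in the absence of congestion, would not gain from a marginal increase of $y$. It is continuous, and
\begin{equation}\label{sign}
k(y,s)>0\ \text{ if }s<H(y),\qquad k(y,s)<0\ \text{ if }s>H(y).
\end{equation}
Let $\Gamma\subseteq Q$ be the graph of $H$, together with the vertical segments $\{0\}\times[0,H(0)]$ and $\{\bar y\}\times[H(\bar y),1]$. A \emph{chord} is a segment of positive, finite slope with both ends on $\Gamma$. Our condition is
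\begin{equation}\tag{C}\label{C}
p\preceq q\quad\text{whenever $p$ and $q$ lie on a common chord, with $p$ to the left of $q$.}
\end{equation}

A \emph{weight} is a smooth positive function $\omega$ on $\bar Y$. The cost $c^\omega(x,y)=\int_0^y\omega(t)c_y(x,t)\,dt$ is equivalent to $c$ and has the same curve $\Gamma$. Its associated function is $\omega k$. For a bilinear cost $-x\cdot\alpha(y)$, weighting replaces the curve $\alpha$ by another one with the same tangent directions.

\begin{theorem}\label{thm:chord}
Fix a regular function $f_0$, for instance the entropy. The following are equivalent.
\begin{enumerate}[(i)]
\item Condition \eqref{C} holds.
\item For every congestion functional $\F$, all minimizers of \eqref{pb} are weakly nested, both for $c$ and for every $c^\omega$.
\item For $\F=\int_Yf_0(\bar\nu)\,dy$ and every $c^\omega$, the minimizer is weakly nested.
\end{enumerate}
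If $H$ is convex with $H(0)=0$, or concave with $H(\bar y)=1$, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item For the cost $c$ and every regular $f$, the minimizer is weakly nested.
\end{enumerate}
\end{theorem}

Clearly (ii) implies (iii) and (iv). The other implications are proved in the next two subsections.

\subsection{Sufficiency of the chord condition}
Let $\F$ be a congestion functional. Since $\RR$ is weakly continuous, $\RR+\F$ has minimizers. Let $M$ be the distribution function of any one of them. It is continuous, so the set $Z=\{y:(y,M(y))\in\Gamma\}$ is closed. It contains $0$ and $\bar y$.

\begin{lemma}\label{lem:secant}
Let $(a,b)$ be a component of $\bar Y\setminus Z$, and let $a\le y_0<y_1\le b$. Then the segment from $(y_0,M(y_0))$ to $(y_1,M(y_1))$ is contained in a segment with both ends on $\Gamma$.
\end{lemma}
\begin{proof}
Suppose that $M>H$ on $(a,b)$. The case $M<H$ is symmetric, with concavity in place of convexity.

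We first show that $M$ is convex on $(a,b)$. It suffices to do so on each subinterval $J$ with $\min_JM>\max_JH$. If $M$ is not convex on $J$, it lies strictly above its secant inside some subinterval of $J$. That secant lies above $H$. By \eqref{sign}, ironing on this subinterval strictly decreases $\RR$. It does not increase $\F$, which contradicts minimality.

Let $\ell$ be the affine function which agrees with $M$ at $y_0$ and $y_1$. Then $\ell\ge H$ at these two points, and by convexity $\ell\le M$ at $a$ and $b$. We have $M(a)=H(a)$; when $a=0$ this holds because $0=M(0)\ge H(0)$. So $\ell$ meets $H$ in $[a,y_0]$. If $\ell(b)\le H(b)$, it also meets $H$ in $[y_1,b]$. Otherwise $H(b)<\ell(b)\le M(b)$. This forces $b=\bar y$, and then $(b,\ell(b))$ lies on the right vertical part of $\Gamma$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem \ref{thm:chord}]
Condition \eqref{C} is the same for $c$ and $c^\omega$, so we only treat $c$.

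We first extend \eqref{C} to a horizontal segment with ends $(a,s),(b,s)\in\Gamma$, $a<b$. This is trivial if $s\in\{0,1\}$. Otherwise, rotate the segment about its midpoint to get a line $\ell$ of small positive slope, with $0<\ell<1$ on $\bar Y$. Then $\ell(a)<s\le H(a)$ and $\ell(b)>s\ge H(b)$. So $\ell$ meets $\Gamma$ over $[0,a]$ and over $[b,\bar y]$, and its part over $[a,b]$ lies in a chord. We let the slope tend to zero and use the closedness of $\preceq$.

Let $M$ and $Z$ be as above, and let $y_0<y_1$. Since $M$ is nondecreasing, $(y_0,M(y_0))\preceq(y_1,M(y_1))$ holds if $y_0,y_1\in Z$. By Lemma \ref{lem:secant}, it also holds if both points lie in the closure of one component of $\bar Y\setminus Z$. In the remaining case, we insert the first and last points of $Z\cap[y_0,y_1]$ and use transitivity.

Thus every minimizer of $\RR+\F$ is weakly nested. By Proposition \ref{prop:relax}, the minimum of $\RR+\F$ equals the minimum in \eqref{pb}. As $\RR\le\T_c(\mu,\cdot)$, every minimizer of \eqref{pb} minimizes $\RR+\F$, and so is weakly nested.
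\end{proof}

The simplest way to check \eqref{C} has the same form as \eqref{NPcond}, but involves neither $f$ nor $L$.

\begin{corollary}
Suppose that for some $\sigma\ge0$, all $y_0<y_1$ and all $k_0$,
\[
D^{min}_\mu(y_0,y_1,k_0)\le\sigma(y_1-y_0)\le H(y_1)-H(y_0).
\]
Then all minimizers are weakly nested, for every congestion functional.
\end{corollary}
\begin{proof}
Every chord has slope at least $\sigma$, so \eqref{C} follows from \eqref{Dmin}.
\end{proof}

If no agent is indifferent over a whole interval, the word ``weakly'' can be dropped from (iii) and (iv).

\begin{proposition}\label{prop:strict}
Assume \eqref{C}, and that no function $c(x,\cdot)$, $x\in X$, is constant on an interval. Then the minimizer is nested for every regular $f$.
\end{proposition}
\begin{proof}
The minimizer is weakly nested, with distribution function $M=M[k]$. Suppose that $x\in E(y_0,M(y_0))\setminus\inte E(y_1,M(y_1))$ for some $y_0<y_1$. By weak nestedness, $r(x,\cdot)=M$ on $I=(y_0,y_1)$. By \eqref{bvp} and \eqref{sign}, $M$ is strictly convex where $M>H$ and strictly concave where $M<H$.

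Suppose that $M>H$ somewhere in $I$. Choose $t_1<t_2<t_3$ in $I$ with $M(t_1)>\max_{[t_1,t_3]}H$, and let $\ell$ be the secant of $M$ through $t_1$ and $t_2$. The chord given by Lemma \ref{lem:secant} extends beyond $t_3$, because $\ell>H$ on $[t_1,t_3]$. By \eqref{C}, $x\in E(t_3,\ell(t_3))$. Hence $M(t_3)=r(x,t_3)\le\ell(t_3)$, which contradicts strict convexity.

If $M<H$ somewhere in $I$, choose the $t_i$ with $M(t_3)<\min_{[t_1,t_3]}H$, and let $\ell$ be the secant through $t_2$ and $t_3$. In the same way, \eqref{C} gives $x\notin\inte E(t_1,\ell(t_1))$. Hence $M(t_1)\ge\ell(t_1)$, which contradicts strict concavity.

So $M=H$ on $I$, and $c_y(x,\cdot)=k(\cdot,M)=0$ there. This was excluded.
\end{proof}

\subsection{Necessity of the chord condition}
Call a piecewise affine distribution function with positive slopes a \emph{good polygon} if its convex corners lie strictly above the graph of $H$ and its concave corners lie strictly below it.

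\begin{lemma}\label{lem:poly}
If all good polygons are weakly nested, then \eqref{C} holds. If $H$ is convex and $H(0)=0$, it suffices to consider convex good polygons.
\end{lemma}
\begin{proof}
Take a chord from $(a,s_a)$ to $(b,s_b)$, $a<b$, lying on the line $\ell$. We choose a point $p$ as follows.
\begin{itemize}
\item If $\ell(0)=0$, let $p=(0,0)$.
\item If $\ell(0)>0$, then $0<s_a\le H(a)$. Take $p\in\inte Q$ near $(a,s_a)$ and strictly below the graph of $H$.
\item If $\ell(0)<0$, then $a>0$ and $H(a)=s_a<1$. Take $p\in\inte Q$ near $(a,s_a)$ and strictly above the graph.
\end{itemize}
Similarly, let $q=(\bar y,1)$ if $\ell(\bar y)=1$. Otherwise take $q\in\inte Q$ near $(b,s_b)$, strictly above the graph if $\ell(\bar y)<1$ and strictly below it if $\ell(\bar y)>1$.

For small perturbations, the polygon through $(0,0)$, $p$, $q$ and $(\bar y,1)$ is good. Indeed, its corner at $p$ is concave if $\ell(0)>0$ and convex if $\ell(0)<0$. Its corner at $q$ is convex if $\ell(\bar y)<1$ and concave if $\ell(\bar y)>1$. As the perturbations tend to zero, the edge $[p,q]$ tends to a segment containing the chord. Closedness of $\preceq$ gives \eqref{C}.

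If $H$ is convex and $H(0)=0$, every chord has $\ell(0)\le0$ and $\ell(\bar y)\le1$. Only convex corners then occur.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem \ref{thm:chord}]
Write $f=f_0$, and let $P$ be a good polygon. We round its corners. Let $y^*$ be a corner, with left and right slopes $\sigma_-$ and $\sigma_+$. Take a smooth monotone $\psi$, equal to $f'(\sigma_-)$ on $(-\infty,-\varepsilon]$ and to $f'(\sigma_+)$ on $[\varepsilon,\infty)$. On $[y^*-2\varepsilon,y^*+2\varepsilon]$, replace $P'$ by $g(\psi(y-\tau))$. By the intermediate value theorem, we can choose $\tau\in[y^*-\varepsilon,y^*+\varepsilon]$ so that the integral is unchanged. Let $P_\varepsilon$ be the resulting distribution function.

Define $\omega=-(f'(P_\varepsilon'))'/k(y,P_\varepsilon)$ near the corners, and $\omega=0$ elsewhere. For small $\varepsilon$, \eqref{sign} shows that $\omega$ is continuous and nonnegative. By construction, $P_\varepsilon=M[\omega k]$. Choose weights $\omega_j\to\omega$ uniformly. Each $M[\omega_jk]$ is weakly nested, by (iii) and Proposition \ref{prop:exact}. By Lemma \ref{lem:bvp}(b), so is $P_\varepsilon$. Letting $\varepsilon\to0$ shows that $P$ is weakly nested, and Lemma \ref{lem:poly} applies.
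\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(i) in Theorem \ref{thm:chord}]
Assume that $H$ is convex and $H(0)=0$. The other case follows by reversing the orientation of $Y$. Let $P$ be a convex good polygon.

If $P$ has no corner, then $P=M[0]=\lim_{\lambda\to\infty}M[k/\lambda]$ for any regular $f$. The function $M[k/\lambda]$ solves \eqref{bvp} with $\kappa=k$ and congestion $\lambda f$. It is weakly nested by (iv) and Proposition \ref{prop:exact}, and hence so is $P$.

Otherwise $P>H$ on $Y$, because $P-H$ is concave along each edge, nonnegative at its ends and positive at one of them. Let $N$ be a Bernstein polynomial of $P$ on $\bar Y$, of degree at least $2$. It has the same boundary values as $P$, and $N\ge P$. Its derivative is positive and strictly increasing on $\bar Y$. By \eqref{sign}, the formula
\[
f'(N'(y))=-\int_0^yk(t,N(t))\,dt
\]
defines a continuous, strictly increasing function $f'$ on $[N'(0),N'(\bar y)]$. Extending it on each side by a logarithm plus a constant gives a regular $f$. For this $f$ we have $N=M[k]$, so $N$ is weakly nested by (iv) and Proposition \ref{prop:exact}. The Bernstein polynomials converge uniformly to $P$, so $P$ is weakly nested. Lemma \ref{lem:poly} completes the proof.
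\end{proof}

\section{Some examples}\label{sec:ex}
The costs in this section are linear in $x$, so nestedness and weak nestedness agree.

\subsection{From a circular sector to an arc}
Let $0<\theta\le\pi$ and $X=\{x\in\R^2:0<|x|<1,\ 0<\arg x<\theta\}$. Let $c(x,y)=-x\cdot(\cos y,\sin y)$. We assume that $\mu$ has density $\rho(|x|)$, where $\rho$ is positive and nonincreasing on $[0,1)$, and we set $\rho=0$ on $[1,\infty)$. The example of \cite{NP} is the case $\theta=\pi/2$ with $\rho$ constant.

\begin{theorem}\label{thm:sector}
\begin{enumerate}[(a)]
\item If $Y$ is any open subinterval of $(0,\theta)$, all minimizers of \eqref{pb} are nested, for every congestion functional.
\item If $Y=(0,\bar y)$ with $\bar y>\theta$, there is no regular $f$ for which the minimizer is nested.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $c_y=x_1\sin y-x_2\cos y$. For $\xi\ge0$ and $0\le y\le\pi$, set
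\[
S_\xi(y):=X_\ge(y,\xi\sin y)=\{x\in X:\arg(x-(\xi,0))\le y\}.
\]
These sets increase with $y$. Taking $\xi=0$ gives $H(y)=\min(y/\theta,1)$ for $y\le\pi$. For $y\le\theta$, polar coordinates centered at $(\xi,0)$ give
\[
G_\xi(y):=\mu(S_\xi(y))=\int_0^y\int_0^\infty\rho\Big(\sqrt{\xi^2+2\xi t\cos\phi+t^2}\Big)\,t\,dt\,d\phi .
\]
The inner integral is nondecreasing in $\phi$. If $0<\xi<1$ it is strictly increasing, since the interval on which its integrand is positive grows strictly. Thus $G_\xi$ is convex on $[0,\theta]$, and strictly convex if $0<\xi<1$. Also $G_\xi\le G_0=H$.

(a) We verify \eqref{C}; the position of the left end of $Y$ plays no role in Theorem \ref{thm:chord}. Let $(y_0,s_0)$ and $(y_1,s_1)$ lie on a chord, with $y_0<y_1$. By closedness we may assume $y_0,y_1\in Y$. Since $H$ is affine, transitivity lets us assume that the segment between the two points lies weakly below, or weakly above, the graph of $H$. Reflection in the bisector of $X$ maps $E(y,s)$ to $X\setminus\inte E(\theta-y,1-s)$ and exchanges these two cases. We treat the first.

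The right end of a chord lies on or above the graph of $H$. So the chord passes through $(b,H(b))$ for some $b\in[y_1,\theta]$. As $k(y_0,s_0)\ge0$, we have $E(y_0,s_0)=S_\xi(y_0)$ for some $\xi\ge0$. The convex function $G_\xi$ satisfies $G_\xi(y_0)=s_0$ and $G_\xi(b)\le H(b)$. Hence $G_\xi(y_1)\le s_1$, and
\[
E(y_0,s_0)=S_\xi(y_0)\subseteq S_\xi(y_1)\subseteq E(y_1,s_1).
\]

(b) Suppose that the minimizer is nested, so that its distribution function is $M=M[k]$. If $\bar y>\pi$, take $0<y<\bar y-\pi$. Then $E(y,M(y))$ is a nonempty super-level set of $c_y(\cdot,y)$, while $E(y+\pi,M(y+\pi))$ is a sub-level set of the same function, different from $X$. The first cannot lie in the second. Hence $\bar y\le\pi$, and $H$ is concave.

On a component of $\{M>H\}$, the function $M-H$ would be convex, by \eqref{bvp} and \eqref{sign}, and would vanish at both ends. So $M\le H$. Therefore $k(y,M(y))\ge0$ on $Y$, and $M$ is concave.

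The function $k(y,M(y))/\sin y$ is continuous on $(0,\theta)$. It is less than $1$ for $y\le\pi/2$, since then $c_y<\sin y$ on $X$. It is positive near $\theta$, since $M(\theta)<1=H(\theta)$. So it takes a value $\xi\in(0,1)$ at some $y_0\in(0,\theta)$. The point $(\xi,0)$ lies in the closure of $E(y_0,M(y_0))=S_\xi(y_0)$. For $y_1\in(y_0,\theta)$, nestedness thus forces $k(y_1,M(y_1))\le\xi\sin y_1$, and so $M(y_1)\ge G_\xi(y_1)$. By strict convexity,
\[
\frac{M(y_1)}{y_1}\ge\frac{G_\xi(y_1)}{y_1}>\frac{G_\xi(y_0)}{y_0}=\frac{M(y_0)}{y_0}.
\]
This contradicts the concavity of $M$.
\end{proof}

\subsection{Bilinear costs on a cube}
Let $\mu$ be uniform on $X=(0,1)^m$, and let $c(x,y)=-\sum_ix_iF_i(y)$. We assume that $F=(F_1,\dots,F_m)$ is $C^1$ on $\bar Y$, that each $F_i'$ is positive on $(0,\bar y]$, and that $F'(0)\ne0$.

\begin{theorem}\label{thm:cube}
Suppose that each of the functions
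\[
y\mapsto\frac{F_j'(y)^m}{y\,F_1'(y)\cdots F_m'(y)},\qquad j=1,\dots,m,
\]
is nonincreasing on $Y$. Then all minimizers are nested, for every congestion functional. Otherwise there is a regular $f$ whose minimizer is not nested.
\end{theorem}
\begin{proof}
Here $H\equiv0$, so by Theorem \ref{thm:chord} it suffices to show that the hypothesis is equivalent to \eqref{C}. For $y_0<y_1$ in $Y$, set
\[
\lambda_i=F_i'(y_1)/F_i'(y_0),\qquad\lambda=\max_i\lambda_i,\qquad J=\prod_i(\lambda/\lambda_i).
\]
The hypothesis says that $J\le y_1/y_0$ for all such pairs.

Write $E(y_0,s_0)=\{x\in X:x\cdot F'(y_0)\le t\}$. This set lies in the super-level set $E_1=\{x\in X:x\cdot F'(y_1)\le\lambda t\}$ of $c_y(\cdot,y_1)$. The linear map $x_i\mapsto\lambda_ix_i/\lambda$ sends $E_1$ into $E(y_0,s_0)$, so $\mu(E_1)\le Js_0$. For small $s_0>0$ both sets are simplices, the map is onto, and $E_1$ is the smallest super-level set containing $E(y_0,s_0)$. Hence $s_1\ge Js_0$ implies $(y_0,s_0)\preceq(y_1,s_1)$, and the converse holds for small $s_0$.

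Chords join the bottom side of $Q$ to its right side. Points on a chord therefore satisfy $s_1\ge s_0y_1/y_0$. Equality holds on chords through the origin, on which $s_0$ can be arbitrarily small. So \eqref{C} is equivalent to $J\le y_1/y_0$.
\end{proof}

For $c=-x_1y-x_2F_2(y)$ with $F_2$ convex and increasing, the condition is that $F_2'(y)/y$ be nonincreasing. It holds for $F_2(y)=y^2/A$, for every $A>0$.

\begin{remark}
The last cost is considered in \cite[Example 3.3]{AOP} on the points $y_i=i/n$, $1\le i\le n$, with $\F=\sum_i\nu_i\ln\nu_i$. Discrete nestedness is proved there for $A>e^2$. It holds for all $A>0$, and for $\F=\sum_if(\nu_i)$ with any continuous $f$.

Indeed, the proof of Proposition \ref{prop:relax} applies with sums in place of integrals, and with $c_y$ replaced by
\[
c(x,y_{i+1})-c(x,y_i)=-\tfrac1n\big(x_1+\tfrac{2i+1}{An}x_2\big)<0 .
\]
Thus $\RR$ is strictly increasing in each $M_i=\nu_1+\dots+\nu_i$, $i<n$. Exchanging adjacent masses shows that every minimizer of $\RR+\F$ has $\nu_1\le\dots\le\nu_n$. Therefore $M_{i+1}\ge\frac{i+1}iM_i\ge\frac{2i+3}{2i+1}M_i$. The last factor is the number $J$ of the preceding proof, so consecutive super-level sets are nested. As in Theorem \ref{thm:chord}, the same follows for all minimizers of $\T_c+\F$.
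\end{remark}

\appendix
\section{The weights in Theorem \ref{thm:chord} cannot be omitted}
We show that (iv) does not imply \eqref{C} for general $H$. Let $\mu$ be uniform on $X=(0,1)^2$, and let $Y=(0,1)$. Let $B=I_1\times I_2\subseteq(\frac12,1)\times(0,\frac12)$ be an open square centered at $(\frac34,\frac38)$. Choose $\beta\in C_c^\infty(I_2)$ with $|\beta'|<1$ and $\beta(\frac38)\ne0$. Choose $\phi\in C_c^\infty(I_1)$ with $0\le\phi\le1$ and $\phi(\frac34)=1$. Define $c$ by $c(x,0)=0$ and
\[
c_y(x,y)=\tfrac12-x_1+\phi(y)\beta(x_1)x_2 .
\]
Since $\partial_{x_1}c_y<0$, this smooth cost is twisted and non-degenerate. For $(y,s)\notin B$ we have $E(y,s)=\{x_1\le s\}$ and $k(y,s)=\frac12-s$. In particular $H\equiv\frac12$.

Let $f$ be regular, and let $M$ solve \eqref{bvp} with $\kappa=\frac12-s$. By uniqueness, $M(1-y)=1-M(y)$. So $M(\frac12)=\frac12$, and the graph of $M$ avoids $B$. Hence $M=M[k]$, and $M$ is nested. By Proposition \ref{prop:exact}, the minimizer is nested for every regular $f$.

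On the other hand, $(\frac34,\frac38)$ lies on the chord from $(0,0)$ to $(1,\frac12)$. Since $c_y(\cdot,\frac34)$ is not constant on $\{x_1=\frac38\}$, the set $E(\frac34,\frac38)$ differs from $\{x_1\le\frac38\}$. It has the same mass, so it contains a point with $x_1>\frac38+\delta$ for some small $\delta>0$, which does not depend on $\phi$. Now take $\phi$ to vanish at $\frac34+2\delta$. Then $E(\frac34+2\delta,\frac38+\delta)=\{x_1\le\frac38+\delta\}$ does not contain $E(\frac34,\frac38)$, and \eqref{C} fails.

\end{document}
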